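# A short proof of the Sun–Lin–Liu construction of optimal mixed-level supersaturated designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Lin and Liu (2011) combined equidistant designs and difference matrices to obtain $E(f_{\mathrm{NOD}})$- and $\chi^2$-optimal mixed-level supersaturated designs in which no two columns are fully aliased. This paper gives a short, self-contained proof of their construction theorem. The runs of the design form a grid, and full aliasing is ruled out by restricting columns to two lines of that grid. No linear algebra is needed, and one hypothesis of the theorem turns out to be unnecessary. Their bounds on nonorthogonality also receive a shorter proof, which removes an additive term from each bound.

## 1. Introduction

A supersaturated design (SSD) has too few runs for all of its main effects to be estimable. It is used to screen many factors when only a few are expected to be active. The systematic study of SSDs goes back to Booth and Cox (1962). Mixed-level SSDs are usually assessed by the $E(f_{\mathrm{NOD}})$ criterion of Fang, Lin and Liu (2003) or by the $\chi^2$ criterion of Yamada and Lin (1999) and Yamada and Matsui (2002). Optimality under these criteria does not exclude fully aliased columns, so a useful construction has to address both issues.

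Sun, Lin and Liu (2011), hereafter SLL, gave such a construction, extending work of Yamada et al. (2006) and Liu and Lin (2009). Their construction results, Theorems 2–5, culminate in Theorem 5, which we take as the main theorem. Its proof rests on Kronecker products of induced matrices and permutation matrices, and on optimality conditions quoted from other papers. We prove it directly from the definitions, including the optimality conditions. The same argument gives their Theorems 2–4. We also prove a stronger form of their Theorem 6, on nonorthogonality.

Section 2 fixes the notation. Section 3 states the conditions for full aliasing and the construction theorem, and Section 4 treats nonorthogonality. Section 5 compares the arguments with earlier work. The proofs are collected in the Appendix, and they use no result from the design literature.

## 2. Preliminaries

A *column* is a function from a set of $n$ runs to a specified set of $q\ge2$ levels. It is *balanced* if it takes every level $n/q$ times. A *design* $F(n,q_1\cdots q_m)$ is a list of balanced columns $f^1,\dots,f^m$ on the same $n$ runs, where $f^k$ has $q_k$ levels. Repeated level sizes are written with exponents. Two columns $f$ and $g$, balanced or not, are *fully aliased*, written $f\sim g$, if $g=\pi\circ f$ for some bijection $\pi$ between their level sets.

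Let $f$ and $g$ have $p$ and $q$ levels, and let $n_{ab}(f,g)$ be the number of runs with $f=a$ and $g=b$. Put
$$
f_{\mathrm{NOD}}(f,g)=\sum_{a,b}\Big(n_{ab}(f,g)-\frac n{pq}\Big)^2=\sum_{a,b}n_{ab}(f,g)^2-\frac{n^2}{pq}.\tag{1}
$$
The columns are *orthogonal* if this number is zero. The two criteria are
$$
E(f_{\mathrm{NOD}})=\binom m2^{-1}\sum_{k<l}f_{\mathrm{NOD}}(f^k,f^l),\qquad
\chi^2=\frac1n\sum_{k<l}q_kq_l\,f_{\mathrm{NOD}}(f^k,f^l).
$$
A design is *optimal* under a criterion if it minimizes that criterion among all designs with the same $n,q_1,\dots,q_m$.

The *coincidence number* of two distinct runs $x,y$ is the number of indices $k$ with $f^k(x)=f^k(y)$. Their *natural weighted coincidence number* is the sum of $q_k$ over these indices. A design is *equidistant* if all its coincidence numbers are equal.

Let $\mathcal A$ be an Abelian group of order $q$, and let $D$ be an $rq\times c$ matrix over $\mathcal A$ with $c\ge2$. We regard each row of $D$, that is, each column of its transpose $D'$, as a function $d:\{1,\dots,c\}\to\mathcal A$. Then $D$ is a *normalized difference matrix* $\mathrm{ND}(rq,c,q)$ if $d(1)=0$ for every row, and
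$$
\text{for all } t\ne t' \text{ and } a\in\mathcal A,\text{ exactly } r \text{ rows satisfy } d(t)-d(t')=a.\tag{2}
$$

The following conditions are known [Fang et al. (2004); Li, Liu and Zhang (2004); Liu, Fang and Hickernell (2006)]. A proof is included in the Appendix.

**Lemma 1.** *(a) A design whose coincidence numbers differ by at most one is $E(f_{\mathrm{NOD}})$-optimal.*

*(b) A design whose natural weighted coincidence numbers are all equal is $\chi^2$-optimal.*

## 3. The construction methods

From now on the runs are the points $(s,t)$ of the grid $S\times T$, where $S=\{1,\dots,n_1\}$ and $T=\{1,\dots,n_2\}$. For a column $f$ on $S$ and a column $g$ on $T$, define
$$
(f\times g)(s,t)=(f(s),g(t)),\qquad (f\oplus g)(s,t)=f(s)+g(t).
$$
The second definition requires $f$ and $g$ to have the same Abelian group as their level set. For lists of columns $A$ and $B$, the lists $A\times B$ and $A\oplus B$ are formed by combining every column of $A$ with every column of $B$. Thus $A\oplus B$ is the Kronecker sum.

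If $f$ and $g$ have levels $0,\dots,q_1-1$ and $0,\dots,q_2-1$, then SLL record the level $(a,b)$ of $f\times g$ as the integer
$$
q_2\Big(a-\frac{q_1-1}2\Big)+\Big(b-\frac{q_2-1}2\Big)+\frac{q_1q_2-1}2=q_2a+b.
$$
This only renames the levels, so we keep the pairs.

### 3.1. Conditions for two columns to be fully aliased

The next lemma contains parts (a)(iii), (b)(ii) and (b)(iii) of Theorem 1 of SLL. The other parts of that theorem concern induced matrices, which are not used here.

**Lemma 2.** *Let $f,\tilde f$ be columns on $S$, and let $g,\tilde g$ be columns on $T$. Each sum below is assumed to be defined.*

*(a) If $f\oplus g\sim\tilde f\oplus\tilde g$, then $f\sim\tilde f$ and $g\sim\tilde g$.*

*(b) If all four columns are balanced, then $f\times g\sim\tilde f\times\tilde g$ if and only if $f\sim\tilde f$ and $g\sim\tilde g$.*

*(c) If $\tilde f$ or $\tilde g$ is balanced, then $f\times g\not\sim\tilde f\oplus\tilde g$.*

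### 3.2. Optimal SSDs with three level sizes

**Theorem 1** (SLL, Theorem 5). *For $i=1,\dots,4$, let $F_i$ be an equidistant $F(n_i,q_i^{m_i})$ with coincidence number $\lambda_i$ and no fully aliased columns, where $n_3=n_1$ and $n_4=n_2$. Let the level sets of $F_3$ and $F_4$ be Abelian groups $\mathcal A_3$ and $\mathcal A_4$. Let $D_3$ be an $\mathrm{ND}(r_3q_3,n_2,q_3)$ over $\mathcal A_3$ and $D_4$ an $\mathrm{ND}(r_4q_4,n_1,q_4)$ over $\mathcal A_4$, neither with a repeated row. Assume that*

> (H) *no column of $F_3$ is fully aliased with a column of $D_4'$, or no column of $F_4$ is fully aliased with a column of $D_3'$.*

*Put*
$$
P=F_1\times F_2,\qquad U=F_3\oplus D_3',\qquad V=D_4'\oplus F_4 .
$$
*Then $F=[P,U,V]$ is an $F\big(n_1n_2,(q_1q_2)^{m_1m_2}q_3^{m_3r_3q_3}q_4^{m_4r_4q_4}\big)$ with no fully aliased columns. Moreover:*

*(a) $F$ is $E(f_{\mathrm{NOD}})$-optimal if the numbers*
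$$
\lambda_2m_1+r_3m_3+\lambda_4r_4q_4,\qquad \lambda_1m_2+\lambda_3r_3q_3+r_4m_4,\qquad \lambda_1\lambda_2+r_3m_3+r_4m_4
$$
*differ by at most one;*

*(b) $F$ is $\chi^2$-optimal if*
$$
\begin{aligned}
q_1q_2\lambda_2m_1+q_3r_3m_3+\lambda_4r_4q_4^2&=q_1q_2\lambda_1m_2+\lambda_3r_3q_3^2+q_4r_4m_4\\
&=q_1q_2\lambda_1\lambda_2+q_3r_3m_3+q_4r_4m_4 .
\end{aligned}
$$

Hypothesis (H) is condition (iii) of SLL, and either of its two alternatives suffices. Their condition (ii), that $F_3$ and $F_4$ have zero first rows, is not needed. The numbers in (a) and (b) are the plain and weighted column totals of Table 1.

**Table 1.** *Coincidence numbers of the runs $(s,t)$ and $(s',t')$ in each block*

| Block | Levels | $s=s',\ t\ne t'$ | $s\ne s',\ t=t'$ | $s\ne s',\ t\ne t'$ |
|---|---|---|---|---|
| $P$ | $q_1q_2$ | $\lambda_2m_1$ | $\lambda_1m_2$ | $\lambda_1\lambda_2$ |
| $U$ | $q_3$ | $r_3m_3$ | $\lambda_3r_3q_3$ | $r_3m_3$ |
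| $V$ | $q_4$ | $\lambda_4r_4q_4$ | $r_4m_4$ | $r_4m_4$ |

**Example 1.** In Example 4 of SLL, $(n_i,q_i,m_i,\lambda_i)$ is $(4,2,3,1)$ for $i=1,3$, is $(6,2,10,4)$ for $i=2$, and is $(6,3,5,1)$ for $i=4$. Also $r_3=6$ and $r_4=4$. The rows of Table 1 become $(12,10,4)$, $(18,12,18)$ and $(12,20,20)$, so each column total is $42$. Hypothesis (H) holds because $q_3\ne q_4$. The resulting $F(24,4^{30}2^{36}3^{60})$ is therefore $E(f_{\mathrm{NOD}})$-optimal and has no fully aliased columns.

### 3.3. Optimal SSDs with one or two level sizes

The proof of Theorem 1 treats the blocks separately, so it also gives the other construction theorems of SLL. Their Theorem 4 is the first row of Table 1, whose proof uses no assumption on aliasing. Their Theorems 2 and 3 are as follows.

**Corollary 1.** *Let $F_2$, $F_3$ and $D_3$ be as in Theorem 1. The other ingredients and hypothesis (H) are not required.*

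*(a) $U=F_3\oplus D_3'$ is an $F(n_1n_2,q_3^{m_3r_3q_3})$ with no fully aliased columns, and its coincidence numbers are $r_3m_3$ and $\lambda_3r_3q_3$.*

*(b) Let $W$ consist of the columns $(s,t)\mapsto g(t)$, for $g$ in $F_2$. Then $[U,W]$ is an $F(n_1n_2,q_3^{m_3r_3q_3}q_2^{m_2})$ with no fully aliased columns. It is $E(f_{\mathrm{NOD}})$-optimal if $|(\lambda_2+r_3m_3)-(m_2+\lambda_3r_3q_3)|\le1$, and it is $\chi^2$-optimal if $q_2\lambda_2+q_3r_3m_3=q_2m_2+\lambda_3r_3q_3^2$.*

## 4. Nonorthogonality of the resulting designs

The result of this section is independent of Theorem 1.

**Theorem 2.** *Let $f^1,f^3$ be columns on $S$ and $f^2,f^4$ columns on $T$, where $f^i$ has $q_i$ levels. Put $\alpha=f_{\mathrm{NOD}}(f^1,f^3)$ and $\beta=f_{\mathrm{NOD}}(f^2,f^4)$. Each sum below is assumed to be defined.*

*(a)* $\displaystyle f_{\mathrm{NOD}}(f^1\times f^2,f^3\times f^4)=\alpha\beta+\frac{n_2^2}{q_2q_4}\alpha+\frac{n_1^2}{q_1q_3}\beta.$

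*(b)* $f_{\mathrm{NOD}}(f^1\oplus f^2,f^3\oplus f^4)\le q_1q_3\,\alpha\beta.$

*(c) If $f^3$ and $f^4$ are balanced, then* $f_{\mathrm{NOD}}(f^1\oplus f^2,f^3\times f^4)\le q_1\alpha\beta.$

Theorem 6 of SLL assumes that all four columns are balanced. It states (a), and it states (b) and (c) with the respective terms
$$
\min\{n_2^2\alpha,\ n_1^2\beta\}\qquad\text{and}\qquad\min\{n_2^2\alpha/q_4,\ n_1^2\beta/q_3\}
$$
added on the right, with equality if and only if $\alpha\beta=0$. All of this follows from Theorem 2. If $\alpha\beta=0$, both sides of their inequalities vanish. If $\alpha\beta>0$, the added terms are positive, so their inequalities are strict.

Theorem 2 also allows unbalanced summands. This is useful because the columns of $D_3'$ and $D_4'$ need not be balanced.

**Example 2.** Over $\mathbb Z_2$, take $f^1=f^2=(0,0,0,1,1,1)'$ and $f^3=f^4=(0,0,1,0,1,1)'$, so that $\alpha=\beta=1$. The pair in (b) has frequencies $10,8,8,10$, so $f_{\mathrm{NOD}}=4$. The pair in (c) has four frequencies equal to $5$ and four equal to $4$, so $f_{\mathrm{NOD}}=2$. Both bounds of Theorem 2 are attained, whereas the bounds of SLL are $40$ and $20$.

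## 5. Discussion and concluding remarks

The constructions in this paper are due to SLL, and theirs is the only earlier proof of Theorem 1 known to us. The present arguments relate to earlier work as follows.

(a) The main simplification concerns aliasing. SLL encode a column by its $0$–$1$ induced matrix $X$ and show, by comparing column spaces, that $XX'$ determines the column up to aliasing. They then compute the induced matrices of sums and products. They finish by comparing blocks, using uniqueness of Kronecker factors up to scalars, and cancelling matrices of full column rank. Here these steps are replaced by substituting $s=1$ or $t=1$ in the definition of aliasing. Their comparison of blocks is the matrix counterpart of this substitution.

(b) The count for $U$ in Table 1 is that of SLL, with two of their three cases merged. It uses only the defining property of the difference matrices of Bose and Bush (1952). Kronecker sums had already been applied to mixed-level SSDs by Yamada et al. (2006) and Liu and Lin (2009).

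(c) The proof of Lemma 1 is the standard second-moment argument for coincidence numbers; see Xu (2003), Fang, Lin and Liu (2003), Xu and Wu (2005) and the papers cited before the lemma. No novelty is claimed for it. It is arranged so that both criteria are treated together and no lower bound has to be evaluated.

(d) The proof of Theorem 2(a) is that of SLL, written without matrices. For (b) and (c), SLL also use the Cauchy–Schwarz inequality, but they center only one of the two frequency tables. Centering both removes the added terms and the separate analysis of equality. The convolution inequality (4) below is a standard fact about finite groups. Xu and Wu (2005) also treat columns as functions, and they study nonorthogonality by the related method of additive characters.

## Appendix: Proofs

**Proof of Lemma 1.** Take weights $w_k=1$ for (a) and $w_k=q_k$ for (b). For runs $x,y$ of any $F(n,q_1\cdots q_m)$, let $z_{xy}$ be the sum of $w_k$ over the indices $k$ with $f^k(x)=f^k(y)$. The sum $\sum_{a,b}n_{ab}(f^k,f^l)^2$ counts the ordered pairs of runs that agree in both $f^k$ and $f^l$. By (1), therefore,
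$$
\sum_{x,y}z_{xy}^2=\sum_{k,l}w_kw_l\Big(f_{\mathrm{NOD}}(f^k,f^l)+\frac{n^2}{q_kq_l}\Big).
$$
Since the columns are balanced, the terms with $x=y$, the terms with $k=l$, and the sum $\sum_{x\ne y}z_{xy}=\sum_kw_kn(n/q_k-1)$ depend only on $n,q_1,\dots,q_m$. Hence, for any fixed integer $c$, minimizing the criterion is the same as minimizing
$$
\sum_{x\ne y}(z_{xy}-c)(z_{xy}-c-1).
$$
Every term is nonnegative, because $z_{xy}$ is an integer. For a design satisfying the hypothesis, $c$ can be chosen so that every term is zero. ∎

**Proof of Lemma 2.** We restrict the columns to the line $t=1$. The symmetric assertions follow in the same way from the line $s=1$.

(a) Suppose that $\tilde f\oplus\tilde g=\pi\circ(f\oplus g)$ for a bijection $\pi$. Then $\tilde f(s)=\pi(f(s)+g(1))-\tilde g(1)$. Translations are bijections, so $f\sim\tilde f$.

(b) If the products are fully aliased, then $f(s)=f(s')$ exactly when $\tilde f(s)=\tilde f(s')$. Both columns take all their levels, so $f\sim\tilde f$. For the converse, apply the two given bijections coordinatewise.

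(c) Say $\tilde f$ is balanced. On the line, $\tilde f\oplus\tilde g$ takes all its levels. The column $f\times g$ does not, since its second coordinate is constant there. ∎

**Proof of Theorem 1.** Interchanging $s$ and $t$ interchanges the forms of $U$ and $V$, so each argument for $U$ applies to $V$.

*Balance.* A product of balanced columns is balanced. A column $f\oplus d$ of $U$ is a translate of $f$ for each fixed $t$, so it is balanced too. The blocks have $m_1m_2$, $m_3r_3q_3$ and $m_4r_4q_4$ columns by definition.

*Aliasing.* Lemma 2(b) excludes full aliasing within $P$, and Lemma 2(c) excludes it between $P$ and the other blocks. By Lemma 2(a), full aliasing between $U$ and $V$ would violate both alternatives of (H). It remains to consider two columns $f\oplus d$ and $\tilde f\oplus\tilde d$ of $U$. Suppose that a bijection $\pi$ satisfies
$$
\pi\big(f(s)+d(t)\big)=\tilde f(s)+\tilde d(t)\qquad\text{for all } s,t.\tag{3}
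$$
Since $d(1)=\tilde d(1)=0$, setting $t=1$ gives $\pi\circ f=\tilde f$. So $f$ and $\tilde f$ are the same column of $F_3$. This column takes every level, so $\pi$ is the identity. Now (3) gives $d=\tilde d$, so $d$ and $\tilde d$ are the same row of $D_3$. The two columns are therefore one and the same column of $U$.

*Optimality.* Take distinct runs $(s,t)$ and $(s',t')$. They agree in $f\times g$ exactly when $f(s)=f(s')$ and $g(t)=g(t')$. Multiplying the numbers of such $f$ and such $g$ gives the first row of Table 1. They agree in a column $f\oplus d$ of $U$ exactly when
$$
d(t)-d(t')=f(s')-f(s).
$$
If $t\ne t'$, then by (2) each of the $m_3$ columns $f$ admits exactly $r_3$ rows $d$. If $t=t'$, the equation holds for the $\lambda_3$ columns with $f(s)=f(s')$, with any of the $r_3q_3$ rows $d$. This gives the second row of Table 1, and the third follows by symmetry. Parts (a) and (b) now follow from Lemma 1. ∎

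**Proof of Corollary 1.** Part (a) was shown in the preceding proof, using only $F_3$ and $D_3$. For (b), the columns of $W$ inherit balance and the absence of full aliasing from $F_2$. They are constant on the line $t=1$, whereas the columns of $U$ are not, so there is no full aliasing between the two blocks. The coincidence number in $W$ is $m_2$ if $t=t'$ and $\lambda_2$ otherwise. Combine this with the second row of Table 1 and apply Lemma 1. ∎

**Proof of Theorem 2.** Write $M(a,b)=n_{ab}(f^1,f^3)$ and $N(a,b)=n_{ab}(f^2,f^4)$.

(a) The frequencies for the two product columns are the numbers $M(a,b)N(a',b')$. By (1), their squares sum to
$$
\Big(\alpha+\frac{n_1^2}{q_1q_3}\Big)\Big(\beta+\frac{n_2^2}{q_2q_4}\Big).
$$
Subtracting $n_1^2n_2^2/(q_1q_2q_3q_4)$ gives the formula.

For (b) and (c), let $u,v$ be real functions on a finite Abelian group $G$, with means $\bar u,\bar v$. Put
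$$
\sigma(u)=\sum_{x\in G}(u(x)-\bar u)^2,\qquad (u*v)(x)=\sum_{y\in G}u(y)v(x-y).
$$
The mean of $u*v$ is $|G|\bar u\bar v$, and expanding the product shows that
$$
(u*v)(x)-|G|\bar u\bar v=\sum_{y\in G}\big(u(y)-\bar u\big)\big(v(x-y)-\bar v\big).
$$
By the Cauchy–Schwarz inequality, the square of the right side is at most $\sigma(u)\sigma(v)$. Summing over $x$ gives
$$
\sigma(u*v)\le|G|\,\sigma(u)\sigma(v).\tag{4}
$$

(b) Let $G$ be the direct product of the level groups of $f^1$ and $f^3$, so that $|G|=q_1q_3$. The frequency table of the two sum columns is $M*N$, so their $f_{\mathrm{NOD}}$ value is $\sigma(M*N)$. Since $\sigma(M)=\alpha$ and $\sigma(N)=\beta$, the assertion is (4).

(c) Let $G$ be the level group of $f^1$, and put $M_b=M(\cdot,b)$ and $N_c=N(\cdot,c)$. As $f^3$ and $f^4$ are balanced, these functions have means $n_1/(q_1q_3)$ and $n_2/(q_1q_4)$. Hence $\sum_b\sigma(M_b)=\alpha$ and $\sum_c\sigma(N_c)=\beta$, and each $M_b*N_c$ has mean $n_1n_2/(q_1q_3q_4)$. The number of runs with $f^1\oplus f^2=a$ and $f^3\times f^4=(b,c)$ is $(M_b*N_c)(a)$. Therefore, by (4),
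$$
f_{\mathrm{NOD}}(f^1\oplus f^2,f^3\times f^4)=\sum_{b,c}\sigma(M_b*N_c)\le q_1\sum_{b,c}\sigma(M_b)\sigma(N_c)=q_1\alpha\beta .\qquad∎
$$
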